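\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\rk}{rk}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\sHom{\mathcal{H}om}
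\def\sEnd{\mathcal{E}nd}
\def\ba{\mathbf{a}}
\def\bd{\mathbf{d}}
\def\bn{\mathbf{n}}

\begin{document}
\title{Counting Families of Rational Curves on Moduli Spaces of Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the growth rate of the number of irreducible components of the space of
rational curves of degree $k$ in the moduli space of stable bundles of rank $r$
and fixed determinant on a curve of genus $g$. For every $r\ge2$ and $g\ge 6$,
this number is asymptotic to $c(k)k^{2r-3}$ with $c$ positive and periodic. We
compute $c$ to first order as $g\to\infty$, using a numerical criterion that
identifies all but a proportion $O(1/\log g)$ of the components. Only
$k^{r-2+o(1)}$ components are generically reduced. Nevertheless, in rank at
least four the number of unobstructed components is unbounded.
\end{abstract}
\maketitle

\section*{Introduction}

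Fix a smooth complex projective curve $C$ of genus $g\ge2$, an integer $r\ge 2$
and a line bundle $L$ of degree $d$ on $C$, and put $h=\gcd(r,d)$. Let
$M={\rm SU}_C(r,L)$ be the moduli space of semistable bundles of rank $r$ and
determinant $L$. Its Picard group has an ample generator $\Theta$, with
$K_M=-2h\Theta$ \cite{DN}. The stable locus $M^s$ is smooth, and is all of $M$
when $h=1$. We study the scheme
\[ \Mor_k=\Mor_k(\P^1,M^s) \]
of morphisms of $\Theta$-degree $k\ge1$. Its expected dimension is
$\dim M+2hk$. An irreducible component is \emph{unobstructed} if its general
member $f$ has $H^1(f^*T_M)=0$.

For $r=2$ and $d$ odd, Castravet \cite{C} found all the components. Earlier,
Walter \cite{W2} had classified the components of the stack of rank two
torsion-free sheaves on ruled surfaces such as $C\times \P^1$, adapting a method
of Str\o mme \cite{St}. In arbitrary rank, Sun \cite{S} studied curves of
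minimal degree. Mustopa and Teixidor i Bigas \cite{MT} described $h$
unobstructed components in each degree, and further components of the expected
dimension in certain degrees. They also built families from successive
extensions, but did not decide which of these are components when $r>2$. One of
their motivations was Batyrev's conjecture that the number of components grows
at most polynomially with the degree (see \cite{LT}).

Our first result counts all the components, in every rank.

\begin{thm}\label{thcount}
Let $N(k)$ be the number of irreducible components of $\Mor_k$. There is a
periodic function $c(k)\ge0$ such that
\[ N(k)=c(k)\,k^{2r-3}+o(k^{2r-3}). \]
If $g\ge6$, or if $g=5$ and $r\nmid d$, then $c(k)>0$ for all $k$. Moreover
\[ c(k)=\frac{(\log g)^{r-1}}{(2r-3)!\,(r/h)^{2r-2}}+O\big((\log g)^{r-2}\big), \]
where the implied constant depends only on $r$.
\end{thm}

The genus bounds cannot be lowered uniformly in $r$ (Remark \ref{remsharp}).

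The count comes from a description of almost all components. A map
$\P^1\to M^s$ is given by a bundle on $C\times\P^1$, which has a relative
Harder--Narasimhan filtration over $C$. We say that the map has \emph{regular
type} $(\bd;\ba,\bn)$ if the graded pieces are
\[ (L_i\boxtimes\cO_{\P^1}(\alpha_i))\otimes I_{Z_i},\qquad i=1,\dots,r, \]
where $L_i$ is a line bundle of degree $d_i$, the subscheme $Z_i$ has length
$n_i$, and $a_i:=\alpha_i-\alpha_{i+1}\ge2$. One always has $n_1=0$, so we view
$(\ba,\bn)$ as a point of $\Z^{2r-2}$. Write $|\bn|=\sum n_i$.

\begin{thm}\label{thtypes}
\begin{itemize}
\item[(i)] For every $\epsilon>0$, all but $O(k^{2r-4+\epsilon})$ components of
$\Mor_k$ have general member of regular type. Each regular type gives at most
one component. Only finitely many vectors $\bd$ occur as $k$ varies.
\item[(ii)] For each $\bd$, the set $\Sigma_\bd\subset\Z^{2r-2}$ of those
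$(\ba,\bn)$ that give a component is closed under addition.
\item[(iii)] Suppose that curves of type $(\bd;\ba,\bn)$ exist, that
$\eta:=g-1-\max_{i<j}(d_j-d_i)$ is positive, and that
\[ a_i\ge \frac{(r-1)|\bn|}{\eta}+\binom r2+1\qquad\text{for all } i. \]
Then $(\ba,\bn)\in\Sigma_\bd$.
\end{itemize}
\end{thm}

By (i) and (ii), the components correspond asymptotically to lattice points in
finitely many convex cones. Proposition \ref{propexist} gives a numerical
condition for the existence required in (iii). We will see that for fixed $r$,
in the limit $k\to\infty$, these explicit conditions account for a proportion
$1-O(1/\log g)$ of all components.

We next consider the scheme structure.

\begin{thm}\label{thred}
\begin{itemize}
\item[(i)] If $g\ge3$, the number of generically reduced components of $\Mor_k$
is $k^{r-2+o(1)}$.
\item[(ii)] If $g\ge4$ and $r\ge4$, the total number of unobstructed components
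in degrees $k\le X$ is at least a positive multiple of $X^2$ for large $X$. In
particular, the number of unobstructed components of $\Mor_k$ is unbounded.
\end{itemize}
\end{thm}

Part (ii) corrects \cite[Theorems 0.1 and 0.2]{MT}, according to which there are
exactly $h$ unobstructed components and boundedly many of the expected
dimension. Lemma 1.4 of that paper asserts that an unobstructed curve has
balanced splitting on the general fiber $\{P\}\times\P^1$. This condition is
sufficient but not necessary, as Castravet's ``almost nice'' component already
shows in rank two.

We do not obtain a complete list of components, since we do not determine the
cones in Theorem \ref{thtypes} exactly. A dimension count gives natural
necessary inequalities (Lemma \ref{lemnec}), and in rank two these are
sufficient \cite{C,W2}. We show that in higher rank they are not, even for the
successive extensions of \cite{MT} (Proposition \ref{propfail}). Also, when $h>1$
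we do not count the components of $\Mor_k(\P^1,M)$ all of whose members meet the
strictly semistable locus.

Section \ref{secprel} sets up the stratification of $\Mor_k$ by types. In
Section \ref{secun} we prove that many strata are nonempty and deduce Theorem
\ref{thred}. Section \ref{secad} contains the proof of Theorem \ref{thtypes} and
the example just mentioned. Theorem \ref{thcount} is proved in Section
\ref{seccount}.

\section{Preliminaries}\label{secprel}

Put $\gamma=g-1$ and $S=C\times\P^1$, with projections $p_1,p_2$. A
\emph{ruling} is a fiber of $p_1$. We write $\cF(m)=\cF\otimes p_2^*\cO(m)$, so
that $\omega_S=p_1^*\omega_C(-2)$.

A morphism $f:\P^1\to M^s$ comes from a vector bundle $\cE$ on $S$, unique up to
a twist $\cE(m)$ \cite[Lemma 2.1]{S}. A family of such morphisms over a smooth
curve $B$ also comes from a bundle, because $\P^1\times B$ has trivial Brauer
group. We have $H^i(f^*T_M)=H^{i+1}(S,\sEnd_0\cE)$, where the subscript denotes
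the trace-free part. In particular $H^1(f^*T_M)=\Ext^2(\cE,\cE)$.

It is convenient to let the determinant vary. Tensoring with $\Pic^0(C)$ shows
that the stack $\Bun_S$ of bundles on $S$ is \'etale locally the product of
$\Pic^0(C)$ and the locus with fixed determinant. Hence
\begin{equation}\label{eqexcess}
\dim_f\Mor_k-(\dim M+2hk)=\dim_\cE\Bun_S+\chi(\cE,\cE).
\end{equation}
We call this number the \emph{excess} at $f$.

Let $0=\cE_0\subset\dots\subset\cE_l=\cE$ be the relative Harder--Narasimhan
filtration for $p_1$. Its graded pieces are $\cG_i=\cF_i(\alpha_i)$, where
$\alpha_1>\dots>\alpha_l$ and $\cF_i$ is torsion-free and trivial on the general
ruling. Let $r_i$ be the rank of $\cF_i$, let $d_i$ be its degree on
$C\times\{t\}$, and let $n_i=c_2(\cF_i)$. Then $n_i\ge0$ \cite[Lemma 2.2]{S}. The
\emph{type} of $f$ is the sequence $\tau=(r_i,d_i,n_i,\alpha_i)_{i=1}^l$, with
the $\alpha_i$ taken up to a common shift. For $1\le i<l$ set
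\[ a_i=\alpha_i-\alpha_{i+1},\qquad s_i=(r_1+\dots+r_i)d-(d_1+\dots+d_i)r. \]
Stability of the bundles $\cE|_{C\times\{t\}}$ gives $s_i>0$. The sheaves $\cE_i$
are reflexive, hence locally free. So $n_1=0$ if $r_1=1$.

By Riemann--Roch,
\begin{equation}\label{eqchi}
\chi(\cG_i,\cG_j)=(\alpha_i-\alpha_j-1)\lambda_{ij}-r_in_j-r_jn_i,\qquad
\lambda_{ij}:=r_ir_j\gamma-r_id_j+r_jd_i.
\end{equation}
Summing over all $i,j$ gives the degree formula of \cite{S,MT}:
\begin{equation}\label{eqdeg}
hk=\sum_{i<j}(\alpha_i-\alpha_j)(r_id_j-r_jd_i)+r|\bn|=\sum_{i=1}^{l-1}a_is_i+r|\bn|.
\end{equation}

We use the filtered Ext groups of Dr\'ezet and Le Potier \cite[\S1]{DL}. They are
the hypercohomology groups of the outer terms of a triangle
\[ R\sHom_-(\cE,\cE)\to R\sHom(\cE,\cE)\to R\sHom_+(\cE,\cE). \]
The first term is an iterated extension of the $R\sHom(\cG_i,\cG_j)$ with
$i\ge j$, and the last of those with $i<j$. Infinitesimal automorphisms,
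deformations and obstructions of the filtered sheaf lie in $\Ext^0_-$,
$\Ext^1_-$ and $\Ext^2_-$. Restriction to the general ruling and Serre duality
give
\begin{equation}\label{eqvan}
\begin{aligned}
\Hom(\cG_i,\cG_j(m))&=0&&\text{if }\alpha_i-\alpha_j>m,\\
\Ext^2(\cG_i,\cG_j(m))&=0&&\text{if } i\ge j\text{ and } m\ge-1.
\end{aligned}
\end{equation}
Therefore $\Ext^2(\cE,\cE)=\Ext^2_+(\cE,\cE)$, and there is an exact sequence
\begin{equation}\label{eqtan}
0\to\Ext^1_-(\cE,\cE)\to\Ext^1(\cE,\cE)\to\Ext^1_+(\cE,\cE)\to0.
\end{equation}

Let $\Fil_\tau$ be the stack of filtered sheaves on $S$ whose graded pieces are
as above, with invariants $\tau$. Let $M_\tau\subset\Mor_k$ be the constructible
set of maps of type $\tau$. Put
\[ e(\tau)=\sum_{i<j}\chi(\cG_i,\cG_j). \]

\begin{lem}\label{lemstrata}
The stack $\Fil_\tau$ is smooth and irreducible of dimension
$e(\tau)-\chi(\cE,\cE)$. At its general point the $\cF_i$ are general. They are
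locally free when $r_i\ge2$, and twisted ideal sheaves of $n_i$ general points
when $r_i=1$.

If $M_\tau\ne\emptyset$, its closure has pure dimension $\dim M+2hk+e(\tau)$, and
the $r$-torsion subgroup of $\Pic^0(C)$ permutes its irreducible components
transitively. It is irreducible if all $r_i=1$.
\end{lem}

\begin{proof}
The possible $\cF_i$ form a smooth irreducible stack of dimension
$-\chi(\cF_i,\cF_i)$. In rank one they are parametrized by
$\Pic^{d_i}(C)\times{\rm Hilb}^{n_i}(S)$. In higher rank we use Walter's theorem
\cite[Proposition 2]{W1}: the torsion-free sheaves $\cF$ of given rank $\ge 2$
and Chern classes, with $\Ext^2(\cF,\cF(-\ell))=0$ for all rulings $\ell$, form a
smooth irreducible stack. The $\cF_i$ form an open substack. It contains locally
free sheaves, namely kernels of surjections
$p_1^*A\to\bigoplus\cO_\ell(1)$, where $A$ is a bundle on $C$ and the sum is over
$n_i$ distinct rulings.

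By (\ref{eqvan}) we have $\Ext^2(\cG_i,\cE_{i-1})=0$. So $\Fil_\tau$ is an
iterated vector bundle stack over the product of these stacks, of total
dimension $-\sum_{i\ge j}\chi(\cG_i,\cG_j)$. This proves the first part.

Let $\Fil_\tau^L$ be the locus with determinant $L$ on $C\times\{t\}$. The map
$\Pic^0(C)\times\Fil^L_\tau\to\Fil_\tau$ is a torsor under the $r$-torsion
subgroup, so this group is transitive on the components of $\Fil_\tau^L$. If all
$r_i=1$, then $\Fil_\tau^L$ is irreducible, because the variety of tuples $(L_i)$
with product $L$ is irreducible. As the filtration is unique, $M_\tau$ is in
bijection with an open substack of $\Fil^L_\tau$. The second part follows.
\end{proof}

\begin{defn}
A type $\tau$ is \emph{maximal} if $M_\tau$ is nonempty and its closure is a
union of irreducible components of $\Mor_k$.
\end{defn}

By (\ref{eqdeg}) there are finitely many types in each degree. So the general
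member of any component has a maximal type, and a maximal type gives between $1$
and $r^{2g}$ components. If $M_\tau\ne\emptyset$ and $\tau$ is not maximal, then
$M_\tau\subset\overline{M_\sigma}$ for some $\sigma$ with $e(\sigma)>e(\tau)$.

For an interval $J\subset\{1,\dots,l\}$, let $e_J(\tau)$ be the sum of the
$\chi(\cG_i,\cG_j)$ over $i<j$ in $J$. For $|J|=2$, the next lemma is
\cite[Proposition 0.4]{W2}.

\begin{lem}\label{lemnec}
If $\tau$ is maximal, then $e_J(\tau)\ge0$ for every interval $J$.
\end{lem}

\begin{proof}
Take a general $f\in M_\tau$. Its excess is $e(\tau)$. Coarsen the filtration of
$\cE$ by merging the pieces indexed by $J$. By deformation theory, the stack of
filtered sheaves has dimension at least $e(\tau)-e_J(\tau)-\chi(\cE,\cE)$ at the
coarser filtration. Its map to $\Bun_S$ is unramified there, since $\Ext^0_+$
still vanishes. Hence $e(\tau)\ge e(\tau)-e_J(\tau)$.
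\end{proof}

\begin{lem}\label{lemtypes}
The number of types of degree $k$ with $l$ pieces, exactly $p$ of which have
$n_i>0$, is $O(k^{l+p-2+\epsilon})$ for every $\epsilon>0$.
\end{lem}

\begin{proof}
Formula (\ref{eqdeg}) writes $hk$ as a sum of $l-1+p$ positive integers. There
are $O(k^{l+p-2})$ such sums. Each term $a_is_i$ has $k^{o(1)}$ factorizations.
Finally, the $r_i$ are bounded, and together with the $s_i$ they determine the
$d_i$.
\end{proof}

\section{Unobstructed and reduced components}\label{secun}

We first need to know that $M_\tau$ is nonempty. Let $\Fl$ be the stack of
filtered coherent sheaves $0=E_0\subset\dots\subset E_l=E$ on $C$ whose graded
pieces $F_i$ have rank $r_i$ and degree $d_i$. For filtered sheaves $A,B$ on $C$
with graded pieces $A_i,B_i$, put $\chi_-(A,B)=\sum_{i\ge j}\chi(A_i,B_j)$. The
stack $\Fl$ is an iterated vector bundle stack over a product of stacks of
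coherent sheaves on $C$. So it is smooth and irreducible of dimension
$-\chi_-(E,E)$. Write $\mu_i=d_i/r_i$.

\begin{defn}
The sequence $(r_i,d_i)$ is \emph{good} if $g\ge3$, all $s_i$ are positive, and
$r^2(\mu_i-\mu_j)\le4(g-3)$ for all $i<j$.
\end{defn}

For $g\ge 3$, a sequence with nondecreasing, nonconstant slopes is good.
Stability of general extensions was proved in \cite{RT} for two steps, and in
\cite{T} for successive extensions on a general curve. We need a codimension
estimate on an arbitrary curve.

\begin{lem}\label{lemstab}
Suppose that $(r_i,d_i)$ is good. In the open substack of $\Fl$ where all $F_i$
are locally free, the locus where $E$ is not stable has codimension at least two.
\end{lem}

\begin{proof}
Bundles that are not semistable have codimension at least $g$ in their stack, so
we may assume that the $F_i$ are semistable. Let $W\subset E$ be a proper nonzero
subbundle with $\mu(W)\ge\mu(E)$. Give $W$ and $V=E/W$ the induced filtrations,
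with graded pieces $W_i\subset F_i$ and $V_i=F_i/W_i$ of ranks $w_i$ and $v_i$.
Then
\[ \deg W_i=w_i\mu_i-t_i,\qquad \deg V_i=v_i\mu_i+t_i,\qquad t_i\ge0. \]
The inequality $\mu(W)\ge\mu(E)$ becomes
$r\sum t_i\le\sum_{i,j}w_iv_j(\mu_i-\mu_j)$.

With these invariants fixed, the pairs $(E_\bullet,W)$ are the filtered
extensions of $V$ by $W$. They form a stack of dimension
$-\chi_-(W,W)-\chi_-(V,V)-\chi_-(V,W)$. Its image in $\Fl$ therefore has
codimension at least $-\chi_-(W,V)$. Now
\begin{align*}
\chi_-(W,V)&=\sum_{i\ge j}\big(w_iv_j(\mu_j-\mu_i-\gamma)+w_it_j+v_jt_i\big)\\
&\le\sum_{i\ge j}w_iv_j(\mu_j-\mu_i-\gamma)+r\sum t_i\\
&\le-\gamma\sum_{i\ge j}w_iv_j+\sum_{i<j}w_iv_j(\mu_i-\mu_j).
\end{align*}
If $\sum_{i\ge j}w_iv_j=0$, then $W$ is one of the $E_i$, which contradicts
$s_i>0$. Since $\sum_{i<j}w_iv_j\le r^2/4$, we get
$\chi_-(W,V)\le-\gamma+g-3=-2$.
\end{proof}

When all $r_i=1$, put $\bd^+=(d_1+1,d_2,\dots,d_{r-1},d_r-1)$. Passing from $\bd$
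to $\bd^+$ lowers each $s_i$ by $r$. The next proof follows Castravet's argument
in rank two \cite{C}.

\begin{prop}\label{propexist}
The set $M_\tau$ is nonempty in each of the following cases:
\begin{itemize}
\item[(i)] $(r_i,d_i)$ is good, and $n_i=0$ whenever $r_i=1$;
\item[(ii)] all $r_i=1$, $n_1=0$, and $\bd^+$ is good.
\end{itemize}
\end{prop}

\begin{proof}
Torsion-free sheaves on $S$ are flat over $\P^1$. So restriction to
$C\times\{t\}$ defines a morphism $\Fil_\tau\to\Fl$. It is smooth, because
$\Ext^2_-(\cE,\cE(-1))=0$ by (\ref{eqvan}). Call a point of $\Fl$ \emph{bad} if
$E$ is not a stable vector bundle. It suffices to find a dense open subset of
$\Fil_\tau$ in which, for every $t$, the preimage of the bad locus has
codimension at least two. Indeed, the union of these preimages over $t\in\P^1$ is
then a proper subset. A point outside it is a vector bundle with stable fibers,
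and we can adjust its determinant by a twist.

In case (i), take the open subset where all $\cG_i$ are locally free and apply
Lemma \ref{lemstab}.

In case (ii), take all of $\Fil_\tau$. It maps to the open part of $\Fl$ where
$F_1$ is a line bundle. The vector $\bd$ is good, so Lemma \ref{lemstab} handles
the locus where all $F_i$ are line bundles. The locus where $F_i$ has torsion of
length $m$ has codimension $m$. For $m=1$ it is irreducible; call it $\Delta_i$.
It remains to find a point of $\Delta_2\cap\dots\cap\Delta_r$ which is not bad.

By Lemma \ref{lemstab}, there is a stable bundle $E$ with a flag of subbundles
$E_i^+$ whose graded pieces have degrees $\bd^+$. For $1\le i<r$, choose
$E_i\subset E_i^+$ of colength one and containing $E^+_{i-1}$. The new flag has
degrees $\bd$. The torsion of $E_{i+1}/E_i$ is $E_i^+/E_i$, so this is the
required point.
\end{proof}

In rank two, the next statement is contained in \cite[Theorem 0.1]{W2}.

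\begin{lem}\label{lemnonred}
Let $\tau$ be maximal, with $r_i=1$ and $n_i>0$ for some $i$. Then the
corresponding components are generically nonreduced.
\end{lem}

\begin{proof}
Let $\cE$ be general of type $\tau$. The tangent space to the smooth stack
$\Fil_\tau$ is $\Ext^1_-(\cE,\cE)$. By (\ref{eqtan}), it suffices to show that
$\Ext^1_+(\cE,\cE)\ne0$.

By Lemma \ref{lemstrata}, there is a point $x\in S$ near which $\cG_i\cong I_x$
and the other graded pieces are locally free. Near $x$ the filtration splits,
except for the extension of $I_x$ by $\cE_{i-1}$. The class of this extension is
a vector in the fiber of $\cE_{i-1}$ at $x$, and it is nonzero because $\cE_i$ is
locally free. Extend it to a local frame of $\cE_{i-1}$ adapted to the
filtration. We see that, as a filtered sheaf near $x$, $\cE$ has a direct summand
with graded pieces $\cO$ and $I_x$, in this order.

Hence $I_x$ is a local direct summand of $\cK=R\sHom_+(\cE,\cE)$, and the local
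cohomology group $H^1_x(\cK)$ is nonzero. Restriction to the general ruling gives
$H^0(S\setminus\{x\},\cK)=0$. So $H^1_x(\cK)$ injects into
$H^1(S,\cK)=\Ext^1_+(\cE,\cE)$.
\end{proof}

After tensoring with a line bundle on $C$, we may assume $0\le d<r$ whenever
convenient. We then put
\begin{equation}\label{eqd0}
\bd^0=(\underbrace{0,\dots,0}_{r-d},\underbrace{1,\dots,1}_{d})\ \text{ if }d>0,
\qquad \bd^0=(-1,0,\dots,0,1)\ \text{ if }d=0.
\end{equation}
This vector is good for $g\ge3$.

\begin{proof}[Proof of Theorem \ref{thred}(i)]
By Lemma \ref{lemnonred}, the type of a generically reduced component has $n_i>0$
only when $r_i\ge2$. Thus $l+p\le r$ in Lemma \ref{lemtypes}, which gives the
upper bound $O(k^{r-2+\epsilon})$.

For the lower bound, take the regular types $\tau=(\bd^0;\ba,0)$. They have
$M_\tau\ne\emptyset$ by Proposition \ref{propexist}(i). For $i<j$ the line bundle
$L_i^{-1}\otimes L_j$ is general of degree at most $2\le g-1$, so
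\[ \Ext^1(\cG_i,\cG_j)=H^0(L_i^{-1}\otimes L_j)\otimes H^1(\cO_{\P^1}(\alpha_j-\alpha_i))=0. \]
By (\ref{eqtan}), $\overline{M_\tau}$ is a generically reduced component. The
$s_i$ have greatest common divisor $h$: if $d>0$, then $s_1=d$ and $s_{r-1}=r-d$,
while if $d=0$, all $s_i$ equal $r$. So the number of solutions of
$\sum a_is_i=hk$ with $a_i\ge2$ is asymptotic to a positive multiple of
$k^{r-2}$.
\end{proof}

For part (ii) we use a theorem of Hirschowitz \cite[Theorem 1.2]{RT}: if $(A,B)$
is a general pair of vector bundles on $C$ of given ranks and degrees, then
$H^0(A\otimes B)=0$ or $H^1(A\otimes B)=0$.

\begin{prop}\label{propunob}
Let $g\ge3$, and let $\tau$ have two pieces, with $r_1,r_2\ge2$, $s_1>0$ and
$a=a_1\ge2$. Suppose that $(n_1,n_2)=\sum_{j=1}^{a-1}(u_j,v_j)$, where the
$u_j,v_j$ are nonnegative integers with $r_2u_j+r_1v_j=\lambda_{12}$. Then $\tau$
is maximal and gives unobstructed components.
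\end{prop}

\begin{proof}
We have $M_\tau\ne\emptyset$ by Proposition \ref{propexist}(i), and $e(\tau)=0$
by (\ref{eqchi}). So it suffices to show that for general $\cE$ the space
\[ \Ext^2(\cE,\cE)^*=\Ext^2(\cG_1,\cG_2)^*=H^0(\cF_1\otimes\cF_2^\vee\otimes p_1^*\omega_C(a-2)) \]
vanishes. By Lemma \ref{lemstrata} and semicontinuity, we may replace $\cF_1$ and
$\cF_2^\vee$ by any torsion-free sheaves $\cA$ and $\cB$ with the same invariants
which are trivial on the general ruling and have disjoint singular sets.

Take general bundles $A$ and $B$ on $C$, of ranks $r_1,r_2$ and degrees
$d_1,-d_2$. Fix distinct points $t_1,\dots,t_{a-1}\in\P^1$. Let
$\cA\subset p_1^*A$ be the kernel of a general map onto a sum of skyscraper
sheaves of length one, with $u_j$ of them at general points of $C\times\{t_j\}$.
Define $\cB\subset p_1^*B$ in the same way, using $v_j$ other points on each
curve. Let $A_j\subset A$ and $B_j\subset B$ be the images of the restrictions of
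$\cA$ and $\cB$ to $C\times\{t_j\}$.

Each pair $(A_j,B_j)$ is general, being obtained from a general pair by general
elementary transformations. Also
\[ \chi(A_j\otimes B_j\otimes\omega_C)=\lambda_{12}-r_2u_j-r_1v_j=0. \]
So $H^0(A_j\otimes B_j\otimes\omega_C)=0$. A section of
$\cA\otimes\cB\otimes p_1^*\omega_C(a-2)$ is therefore a binary form of degree
$a-2$, with coefficients in $H^0(A\otimes B\otimes\omega_C)$, that vanishes at
$t_1,\dots,t_{a-1}$. It must be zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thred}(ii)]
Take $(r_1,r_2)=(2,r-2)$. Choose $d_1$ even so that $s_1=2d-rd_1$ satisfies
$0<s_1\le2r$. Then $\lambda=\lambda_{12}=2(r-2)\gamma-s_1$ is even. Since
$\gamma\ge3$ and $r\ge4$, it is at least $2(r-2)$. So $(0,\lambda/2)$ and
$(2,\lambda/2-r+2)$ are both allowed as pairs $(u_j,v_j)$. For each $a\ge2$, we
may use the second pair between $0$ and $a-1$ times. This gives $a$ distinct
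types satisfying Proposition \ref{propunob}. By (\ref{eqdeg}), their degrees are
at most a constant times $a$. Summing over $a$ proves the claim.
\end{proof}

\section{Additional components}\label{secad}

We now prove Theorem \ref{thtypes}. In the notation of Section \ref{secprel}, a
type is regular if all $r_i=1$ and all $a_i\ge2$.

\begin{proof}[Proof of Theorem \ref{thtypes}(i)]
Let $\tau$ be maximal but not regular. If $l\le r-1$, then $l+p\le2r-2$ in Lemma
\ref{lemtypes}. Otherwise $l=r$ and some $a_i=1$. Lemma \ref{lemnec} for
$J=\{i,i+1\}$ then gives $n_{i+1}=0$. As $n_1=0$, we again have $l+p\le2r-2$. So
there are $O(k^{2r-4+\epsilon})$ such types. By Lemma \ref{lemstrata}, a regular
type gives at most one component.

For a maximal regular type, Lemma \ref{lemnec} gives
\begin{equation}\label{eqadj}
(a_i-1)(\gamma-d_{i+1}+d_i)\ge n_i+n_{i+1}.
\end{equation}
Thus $d_{i+1}-d_i\le\gamma$. Since $s_m=\sum_{i\le m<j}(d_j-d_i)$, we obtain
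\begin{equation}\label{eqsbound}
0<s_m\le r^3\gamma\qquad(1\le m<r).
\end{equation}
This leaves finitely many $\bd$.
\end{proof}

We turn to the criterion in part (iii). By Lemma \ref{lemnonred}, a tangent space
computation cannot prove it when $\bn\ne 0$. We use instead the vector bundle
\[ \cH(\cE)=p_{1*}(\sEnd\,\cE\otimes\omega_S) \]
on $C$, which has rank $\sum_{i<j}r_ir_j(\alpha_i-\alpha_j-1)$.

\begin{lem}\label{lemH}
Let $\cE$ have type $\tau$.
\begin{itemize}
\item[(i)] $\chi(\cH(\cE))\ge e(\tau)$.
\item[(ii)] Suppose that $\tau$ is regular, and let $\eta=\min_{i<j}\lambda_{ij}$.
Every subsheaf $\cH'\subset\cH(\cE)$ satisfies
\[ \chi(\cH')\le e(\tau)+(r-1)|\bn|-\eta\,(\rk\cH(\cE)-\rk\cH'). \]
\end{itemize}
\end{lem}

\begin{proof}
(i) Each complex $Rp_{1*}R\sHom(\cG_i,\cG_j)$ lies in degrees $0$ and $1$, since
the local $\Ext^1$ sheaf has finite support and the local $\Ext^2$ vanishes. For
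$i<j$ it has no cohomology in degree $0$. For $i\ge j$ its cohomology in degree
$1$ is torsion. Hence $\cN=R^1p_{1*}R\sHom_+(\cE,\cE)$ has $\chi(\cN)=-e(\tau)$,
and $R^1p_{1*}\sEnd\,\cE\to\cN$ is surjective with torsion kernel. Relative
duality gives $\cH(\cE)=\sHom(\cN,\omega_C)$. So
$\chi(\cH(\cE))=-\chi(\cN/{\rm torsion})\ge e(\tau)$.

(ii) The sheaf $\sEnd\,\cE$ has a filtration with one graded piece for each pair
$(i,j)$, contained in $\sHom(\cG_j,\cG_i)$. It induces a filtration of $\cH'$
with graded pieces
\[ \cH'_{ij}\subset(L_i\otimes L_j^{-1}\otimes\omega_C)^{\oplus(\alpha_i-\alpha_j-1)},\qquad i<j. \]
The right side is semistable, and
$\chi(L_i\otimes L_j^{-1}\otimes\omega_C)=\lambda_{ij}$. Therefore
\[ \chi(\cH')\le\sum_{i<j}\lambda_{ij}\rk\cH'_{ij}
\le\sum_{i<j}\lambda_{ij}(\alpha_i-\alpha_j-1)-\eta\,(\rk\cH(\cE)-\rk\cH'). \]
By (\ref{eqchi}), the last sum equals $e(\tau)+(r-1)|\bn|$.
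\end{proof}

\begin{lem}\label{leme}
For a regular type $\tau$ of degree $k$, put $u_i=\gamma\, i(r-i)-s_i/r$. Then
\[ e(\tau)=\sum_{i=1}^{r-1}(a_i-2)u_i+e_0, \]
where $e_0$ depends only on $r$, $g$ and $hk$.
\end{lem}

\begin{proof}
We have $\sum_{i<j}(\alpha_i-\alpha_j)=\sum a_i\,i(r-i)$ and
$\sum_{i<j}(d_j-d_i)=\frac2r\sum s_i$. So (\ref{eqchi}) gives
\[ e(\tau)=\gamma\sum a_i\,i(r-i)-\sum a_is_i-\gamma\binom r2+\frac2r\sum s_i-(r-1)|\bn|. \]
Now substitute $|\bn|=(hk-\sum a_is_i)/r$.
\end{proof}

Lemma \ref{lemH} will show that a larger family specializing to our curves must
itself have regular type. We can then compare dimensions by Lemma \ref{leme}.
This second step extends the rank two argument of \cite{St,W2}.

\begin{proof}[Proof of Theorem \ref{thtypes}(iii)]
Suppose that $\tau=(\bd;\ba,\bn)$ is not maximal. Then there are a type $\sigma$
with $e(\sigma)>e(\tau)$ and a family of bundles $\cE^b$ on $S$, over a smooth
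connected pointed curve $(B,0)$, such that $\cE=\cE^0$ has type $\tau$ and
$\cE^b$ has type $\sigma$ for $b\ne0$. Let $\beta_1\ge\dots\ge\beta_r$ be the
splitting type of $\cE^b$ on the general ruling, listed with multiplicities. By
semicontinuity,
\[ x_i:=\sum_{j\le i}(\alpha_j-\beta_j)\ge0,\qquad x_0=x_r=0. \]

\emph{Step 1: $\sigma$ is regular.} Form the direct image defining $\cH$ for the
whole family. It is a torsion-free sheaf on $C\times B$, so it is flat over $B$.
Its general fiber is $\cH(\cE^b)$. By left exactness of the direct image, its
fiber $\cH'$ over $0$ injects into $\cH(\cE)$. Lemma \ref{lemH}(i) gives
$\chi(\cH')\ge e(\sigma)>e(\tau)$. Lemma \ref{lemH}(ii) then gives
\[ \rk\cH(\cE)-\rk\cH'<(r-1)|\bn|/\eta. \]
On the other hand,
\[ \rk\cH(\cE)-\rk\cH'\ge\sum_{i<j}(\alpha_i-\alpha_j-1)-\sum_{i<j}(\beta_i-\beta_j)=2\sum_j x_j-\binom r2. \]
By hypothesis, it follows that $2\sum_j x_j<a_i-1$ for all $i$. So $x_i<a_i$, and
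\[ a_i':=\beta_i-\beta_{i+1}=a_i+x_{i-1}-2x_i+x_{i+1}\ge2. \]
Thus $\sigma$ is regular. We mark its invariants with primes.

\emph{Step 2: $s_i'\ge s_i$.} For $b\ne0$, the determinant of the $i$-th step of
the filtration gives a nonzero map
\[ p_1^*A(\beta_1+\dots+\beta_i)\to\textstyle\bigwedge^i\cE^b, \]
where $A$ is a line bundle of degree $d_1'+\dots+d_i'$. By semicontinuity and
properness of the Picard variety, such a map also exists for $b=0$.

On the general ruling, all summands of $\bigwedge^i\cE/\det\cE_i$ have degree at
most $\alpha_1+\dots+\alpha_i-a_i$. This is less than $\beta_1+\dots+\beta_i$,
because $x_i<a_i$. The line bundle $\det\cE_i$ is saturated in $\bigwedge^i\cE$,
being a subbundle away from finitely many points. So the map factors through
$\det\cE_i$. Hence $d_1'+\dots+d'_i\le d_1+\dots+d_i$, that is, $s_i'\ge s_i$.

\emph{Step 3: comparison of dimensions.} We have $u_i'\le u_i$ and $a_i'\ge2$.
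Put $u_0=u_r=0$. Lemma \ref{leme} and summation by parts give
\begin{align*}
e(\sigma)-e(\tau)\le\sum_i(a_i'-a_i)u_i&=-\sum_ix_i(2u_i-u_{i-1}-u_{i+1})\\
&=-\sum_ix_i(2\gamma-d_{i+1}+d_i)\le0.
\end{align*}
This contradicts the choice of $\sigma$.
\end{proof}

Part (ii) is proved by gluing. Our curves are usually obstructed in $M$, so we
first lift them to a variety in which they are free. The facts about free curves
that we use are in \cite[II.3 and II.7]{K}.

Fix $\bd$ with $\Sigma_\bd\ne\emptyset$. Let $Q$ be the space of pairs
$(E,E_\bullet)$, where $E\in M^s$ and $E_\bullet$ is a flag of subsheaves whose
graded pieces $F_i$ have rank one and degree $d_i$. This is Laumon's
compactification \cite{La}, restricted to stable bundles. The map $q:Q\to M^s$ is
projective, being a flag Quot scheme for the twisted universal bundle. The
description of $\Fl$ in Section \ref{secun} shows that $Q$ is smooth, and that
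the locus $Q^\circ$ of flags of subbundles is irreducible and dense. The tangent
space of $Q$ is the trace-free part of $\Ext^1_-(E,E)$.

A map $\phi:\P^1\to Q$ whose image meets $Q^\circ$ corresponds to a filtered
bundle $\cE$ on $S$ with torsion-free graded pieces of rank one. The numbers
$a_i$ and $n_i$ are the degrees on $\phi$ of fixed line bundles on $Q$. Indeed,
for a point $P\in C$, the determinant of the universal $F_i$ restricted to $P$
has degree $\alpha_i$. The determinant of its cohomology has degree
$(d_i-\gamma)\alpha_i-n_i$. Scalars act on these lines with weights $1$ and
$d_i-\gamma$, so the combinations that compute $a_i$ and $n_i$ descend to $Q$.

For a regular type $\tau=(\bd;\ba,\bn)$, the maps meeting $Q^\circ$ with these
degrees therefore form an open subset $R_\tau\subset\Mor(\P^1,Q)$. Composition
with $q$ is a bijection $R_\tau\to M_\tau$. For $\phi\in R_\tau$, the group
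$H^i(\phi^*T_Q(m))$ is the trace-free part of $\Ext^{i+1}_-(\cE,\cE(m))$. By
(\ref{eqvan}), both $\Ext^2_-(\cE,\cE(-1))$ and $\Ext^0_+(\cE,\cE(1))$ vanish.
Hence $\phi$ is free, and
\begin{equation}\label{eqinj}
H^0(\phi^*T_Q(1))\to H^0(\phi^*q^*T_M(1))\quad\text{is injective.}
\end{equation}
In particular, $R_\tau$ is smooth of dimension $\dim Q+\deg\phi^*T_Q$, and
evaluation at a point of $\P^1$ is a smooth map $R_\tau\to Q$.

\begin{lem}\label{lemfinite}
If $\Sigma_\bd\ne\emptyset$, then $q$ is generically finite onto its image.
\end{lem}

\begin{proof}
Suppose not. Let $Y\to q(Q)$ be a projective resolution of singularities. The
rational map $Q\dashrightarrow Y$ is defined outside a set of codimension at
least two. Let $\tau$ be a maximal regular type with degrees $\bd$, and let
$\phi\in R_\tau$ be general. Being free, $\phi$ avoids that set and passes
through a general point of $Q$. So it induces a map $\psi:\P^1\to Y$. The
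differential $\phi^*T_Q\to\psi^*T_Y$ is generically surjective, and hence $\psi$
is free.

Let $\cK\ne0$ be the kernel of the differential, and let $\cI$ be its image. By
(\ref{eqinj}) we have $H^0(\cK(1))=0$, so $\chi(\cK)<0$. Thus
\[ h^0(\psi^*T_Y)\ge\chi(\cI)=\chi(\phi^*T_Q)-\chi(\cK)>\dim M_\tau. \]
Deformations of $\psi$ are unobstructed. Those near $\psi$ are determined by
their composites with $Y\to M^s$, since $Y\to q(Q)$ is birational. Therefore
$\dim_{q\phi}\Mor_k>\dim M_\tau$, which contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thtypes}(ii)]
Let $\tau'$ and $\tau''$ be maximal regular types with degrees $\bd$. Let $\tau$
be obtained by adding their vectors $(\ba,\bn)$. By Lemma \ref{lemfinite}, $q$ is
quasi-finite on a dense open set $Q_1\subset Q^\circ$.

Since $\tau'$ is maximal and we are in characteristic zero, a dense open set
$U'\subset R_{\tau'}$ maps isomorphically onto an open subset of
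$\Mor(\P^1,M^s)_{\rm red}$. We may assume that its members send $0$ into $Q_1$.
Choose $U''\subset R_{\tau''}$ in the same way. Both evaluation maps are open and
$Q_1$ is irreducible. So there are $\phi'\in U'$ and $\phi''\in U''$ with
$\phi'(0)=\phi''(0)$.

Let $\Phi$ be the resulting map from a nodal curve to $Q$. Both branches are
free, so $\Phi$ can be smoothed. A general smoothing lies in $R_\tau$, by
additivity of degrees. Thus $M_\tau\ne\emptyset$, and
\[ D:=\dim M_\tau=\dim U'+\dim U''-\dim Q. \]

Now consider $q\Phi$ in the stack of genus zero stable maps to $M^s$. Near
$q\Phi$, the maps with singular domain are parametrized set-theoretically by
$U'\times_MU''$, up to a four-dimensional group of reparametrizations. The map
$U'\times_MU''\to Q_1\times_MQ_1$ is smooth of relative dimension
$\dim U'+\dim U''-2\dim Q$. Its target has dimension $\dim Q$. So the maps with
singular domain form a locus of dimension at most $D-4$ at $q\Phi$.

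This locus is cut out locally by one equation, the smoothing parameter of the
node. Hence the whole stack has dimension at most $D-3$ at $q\Phi$. If $M_\tau$
lay in a component of $\Mor(\P^1,M^s)$ of dimension greater than $D$, that
component would give an irreducible family of stable maps of dimension greater
than $D-3$ with $q\Phi$ in its closure. So $\tau$ is maximal.
\end{proof}

It is natural to hope that the converse of Lemma \ref{lemnec} holds, at least for
the families of \cite[\S3]{MT}, which have $\bn=0$ and increasing slopes. It does
not.

\begin{prop}\label{propfail}
Let $g\ge3$ and $r\ge(g+2)^4+2$. For suitable $d$ there is a type $\tau$ with
three pieces, $\bn=0$ and $\mu_1<\mu_2<\mu_3$, such that $M_\tau\ne\emptyset$ and
$e_J(\tau)>0$ for every interval $J$ with $|J|\ge2$, but $\tau$ is not maximal.
\end{prop}

\begin{proof}
Put $\rho=r-2$ and $m=(g+2)^3$. Take
\[ (r_i)=(\rho,1,1),\qquad (d_i)=(\rho(2-g)-m,\,0,\,1),\qquad(\alpha_i)=(2,0,-g). \]
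Then $M_\tau\ne\emptyset$ by Proposition \ref{propexist}(i). We have
$\lambda_{12}=\rho-m$, $\lambda_{13}=-m$ and $\lambda_{23}=g-2$. The numbers
\[ e_{\{1,2\}}=\rho-m,\qquad e_{\{2,3\}}=(g-1)(g-2),\qquad e(\tau)=\rho-(g+2)m+(g-1)(g-2) \]
are all positive.

Let $\cE$ be general of type $\tau$, with graded pieces $p_1^*F(2)$, $p_1^*L_2$
and $p_1^*L_3(-g)$. The space $H=\Ext^1(L_3,L_2)$ has dimension $g$. Let
\[ 0\to L_2\to U\to L_3\otimes H\to0 \]
be the universal extension, and put $\cU=p_1^*U$. The extension $\cB=\cE/\cE_1$
is pulled back from $\cU$ along a map $\cO_{\P^1}(-g)\to H\otimes\cO_{\P^1}$. We
obtain a map $\psi:\cE\to\cB\to\cU$ whose cokernel is a quotient of
$p_1^*L_3\otimes H$.

We deform the pair $(\cE,\psi)$, keeping $\cU$ fixed. Infinitesimal
automorphisms, deformations and obstructions lie in the hypercohomology groups
$\mathbb H^0$, $\mathbb H^1$ and $\mathbb H^2$ of the complex
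$\sEnd\,\cE\to\sHom(\cE,\cU)$, placed in degrees $0$ and $1$ (cf.\
\cite[\S4]{HL}). By Serre duality, $\mathbb H^3$ is dual to
$\Hom({\rm coker}\,\psi,\cE\otimes\omega_S)$. This vanishes, because
\[ \Hom(p_1^*L_3,\cE\otimes\omega_S)=H^1(F^\vee\otimes L_3)^* \]
and $F^\vee\otimes L_3$ is a general bundle of Euler characteristic $m>0$. So the
stack of pairs has dimension at least $\chi(\cE,\cU)-\chi(\cE,\cE)$ at
$(\cE,\psi)$.

The fiber of this stack over $\cE\in\Bun_S$ is $\Hom(\cE,\cU)=\Hom(\cB,\cU)$. By
(\ref{eqexcess}), the excess at $\cE$ is at least
\[ \chi(\cE,\cU)-\dim\Hom(\cB,\cU)\ge\chi(\cE_1,\cU)-\dim\Ext^1(\cB,\cU). \]
Here $\chi(\cE_1,\cU)=-\chi(F,U)=\rho-(g+1)m$. A line bundle of degree at least
$-1$ has $h^1\le g$, so
\[ \dim\Ext^1(\cB,\cU)\le h^1(L_2^{-1}\otimes U)+(g+1)h^1(L_3^{-1}\otimes U)\le g(g+1)(g+2). \]
The excess therefore exceeds $e(\tau)$ by at least
$m-g(g+1)(g+2)-(g-1)(g-2)>0$. So $\tau$ is not maximal.
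\end{proof}

\section{The number of components}\label{seccount}

We use the approximation theorem of Kaveh and Khovanskii \cite[Theorem 1.6]{KK}.
Let $\Sigma\subset\Z^n$ be a semigroup, and let $\Lambda$ and $\Gamma$ be the
group and the closed convex cone that it generates. Let $\Gamma'\subset\Gamma$ be
a closed strongly convex cone meeting the relative boundary of $\Gamma$ only at
the origin. The theorem says that $\Sigma$ contains all but finitely many points
of $\Lambda\cap\Gamma'$.

\begin{proof}[Proof of Theorem \ref{thcount}]
\emph{The asymptotic formula.} By (\ref{eqdeg}), the degree is a linear form in
$(\ba,\bn)\in\Z^{2r-2}$ with positive integer coefficients $s_i/h$ and $r/h$. Let
$N_\bd(k)$ be the number of points of $\Sigma_\bd$ of degree $k$. By Theorem
\ref{thtypes}(i),
\[ N(k)=\sum_\bd N_\bd(k)+O(k^{2r-4+\epsilon}), \]
where the sum is finite. By Theorem \ref{thtypes}(ii), each nonempty $\Sigma_\bd$
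is a semigroup in the nonnegative orthant. Let $\Lambda$ and $\Gamma$ be its
group and cone.

If $\Lambda$ has rank less than $2r-2$, then $N_\bd(k)=O(k^{2r-4})$. Otherwise,
$N_\bd(k)$ vanishes unless $k$ is the degree of an element of $\Lambda$. For such
$k$, we count the points of $\Lambda$ in the degree $k$ slices of $\Gamma$ and of
cones $\Gamma'$ exhausting its interior. This shows that $N_\bd(k)/k^{2r-3}$
tends to a suitably normalized volume of the degree one slice of $\Gamma$.
Summing over $\bd$ gives the periodic function $c$.

\emph{Positivity.} Assume $0\le d<r$, and choose $\bd$ so that $\bd^+$ is the
vector $\bd^0$ of (\ref{eqd0}). By Proposition \ref{propexist}(ii), curves of
every regular type $(\bd;\ba,\bn)$ exist. We have $\eta=g-4$ if $d>0$, and
$\eta=g-5$ if $d=0$. So $\eta>0$ under our hypotheses. By Theorem
\ref{thtypes}(iii), $\Sigma_\bd$ contains all integer points in a translate of a
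full-dimensional cone. Hence $\Lambda=\Z^{2r-2}$. The degree maps this group onto
$\Z$, because $\gcd(s_1,r)=h$. Thus $c(k)>0$ for all $k$.

\emph{Large genus.} From now on, implied constants depend only on $r$. The
vectors $\bd$ with sum $d$ correspond bijectively to the tuples
$(s_1,\dots,s_{r-1})$ with $s_i\equiv id\pmod r$. Fix such a tuple with all
$s_i>0$. The coefficients of the degree form are coprime. So the number of
nonnegative integer points of degree $k$ is asymptotic to
\[ \frac{A\,k^{2r-3}}{s_1\cdots s_{r-1}},\qquad A=\frac{h^{2r-2}}{(2r-3)!\,r^{r-1}}. \]
Summing over the range (\ref{eqsbound}) gives
\begin{equation}\label{equpper}
c(k)\le A\Big(\frac{\log g}r+O(1)\Big)^{r-1}.
\end{equation}

For the lower bound we may assume that $g$ is large in terms of $r$. Keep only
the tuples with $r<s_i\le\gamma/(2r)$ for all $i$. With $s_0=s_r=0$, we have
$d_i-d/r=(s_{i-1}-s_i)/r$, so $|d_i-d_j|\le\gamma/r^2$. It follows that
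$\eta\ge\gamma/2$ and that $\bd^+$ is good. So curves of every regular type
$(\bd;\ba,\bn)$ exist.

Since $|\bn|\le hk/r$, a point of degree $k$ satisfies the inequalities of
Theorem \ref{thtypes}(iii) unless, for some $i$,
\[ \frac{a_is_i}{hk}<\frac{2s_i}{\gamma}+o(1)\qquad(k\to\infty). \]
The left side is a barycentric coordinate on the simplex of points of degree $k$,
which has dimension $2r-3$. The part of such a simplex where a given coordinate
is less than $x$ has relative volume at most $(2r-3)x$. Therefore
\begin{align*}
c(k)&\ge A\sum_{(s_i)}\frac1{s_1\cdots s_{r-1}}\Big(1-\frac{2(2r-3)}\gamma\sum_is_i\Big)\\
&=A\Big(\frac{\log g}r\Big)^{r-1}+O\big((\log g)^{r-2}\big).
\end{align*}
Together with (\ref{equpper}), this proves the theorem.
\end{proof}

The last lower bound counts only components supplied by Proposition
\ref{propexist}(ii) and Theorem \ref{thtypes}(iii). So these form a proportion
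$1-O(1/\log g)$ of all components in the limit $k\to\infty$, as stated in the
introduction.

\begin{rem}\label{remsharp}
In rank two, the genus condition in Theorem \ref{thcount} is also necessary for
positivity. By Lemma \ref{lemtypes}, the types with $\bn=0$ do not contribute to
$c$. Suppose that $n_2>0$. On a curve $C\times\{t\}$ through a point of $Z_2$,
the restriction of $\cE_1$ is not saturated, so stability forces $d_2-d_1>2$. If
the type is maximal and regular, (\ref{eqadj}) also forces $d_2-d_1<g-1$. Since
$d_2-d_1\equiv d\pmod 2$, both can hold only if $g\ge6$, or if $g=5$ and $d$ is
odd.
\end{rem}

\end{document}
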